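\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gS}{\mathfrak S}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\let\le\leqslant
\let\ge\geqslant

\title[Eigenvalue bounds for Stark operators]
{An elementary proof of eigenvalue bounds for Stark operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15 (47A75)}
\keywords{Stark operators, complex potentials, eigenvalue sums}

\begin{document}

\begin{abstract}
We give a short proof of the Korotyaev--Safronov bound on the sum of imaginary parts of eigenvalues of a three-dimensional Stark operator with a complex potential. The proof uses Duhamel's formula on a finite-dimensional invariant subspace and needs neither determinants nor complex interpolation. It yields a stronger inequality with an explicit constant.
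\end{abstract}

\maketitle

\section{Introduction and main results}

Consider in $L^2(\R^3)$ the operators
$$
H_0=-\Delta+x_1,\qquad H=H_0+V.
$$
Here $x=(x_1,x_2,x_3)$, and the free Stark operator $H_0$ is the selfadjoint closure of this expression defined on $C_0^\infty(\R^3)$. The potential $V$ takes complex values and satisfies
\begin{equation}\label{dV}
V\in L^\infty(\R^3)\cap L^r(\R^3)\qquad\text{for some}\quad r\in(1,\infty).
\end{equation}
In particular, $H$ and $H_0$ have the same domain.

For real $V$, the spectral and scattering theory of $H$ goes back to Avron and Herbst \cite{AH}. Complex potentials have been studied mostly without the electric field. Sums of eigenvalues of $-\Delta+V$ are estimated in \cite{FLLS}, \cite{DHK}, \cite{FS}, \cite{F} and, for radial potentials, in \cite{CK}; further references are collected in the survey \cite{St}. Bounds of this kind for the Stark operator were obtained by Korotyaev and Safronov \cite{KS}.

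We turn to the statements. If \eqref{dV} holds, then the non-real spectrum of $H$ consists of isolated eigenvalues of finite algebraic multiplicity (the reason is recalled at the end of Section~3). Let $\lambda_j$ be these eigenvalues, repeated according to their algebraic multiplicities. Our purpose is to give a simple proof of the following result, which is Theorem~1.1 of \cite{KS}.

\begin{theorem}\label{main}
Suppose that $4<p\le5$ and that $V$ satisfies \eqref{dV} with $r=p/(p-2)$. Then
\begin{equation}\label{KSbound}
\sum_j|\Im\lambda_j|\le C_p\Bigl[\Bigl(\int_{\R^3}|V|^{p/2}dx\Bigr)^2+\Bigl(\int_{\R^3}|V|^{p/(p-2)}dx\Bigr)^{p-2}\Bigr],
\end{equation}
where $C_p$ depends only on $p$.
\end{theorem}

We will deduce it, by H\"older's inequality, from an estimate involving a single norm of $V$.

\begin{theorem}\label{single}
Suppose that $p>4$ and that $V$ satisfies \eqref{dV} with $r=3p/(2p-2)$. Then
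\begin{equation}\label{onenorm}
\sum_j|\Im\lambda_j|\le C_p\|V\|_{L^r}^p,\qquad C_p=\Bigl(\frac{(p-1)^2}{p-4}\Bigr)^p.
\end{equation}
\end{theorem}

A few more lines give Theorem~1.2 of \cite{KS}, which deals with potentials of slower decay.

\begin{theorem}\label{moments}
Suppose that $\kappa>1$, $4<p<\kappa+3$, and that $V$ satisfies \eqref{dV} with $r=p/2$. Then
$$
\sum_j|\Im\lambda_j|^\kappa\le C_{p,\kappa}\Bigl(\int_{\R^3}|V|^{p/2}dx\Bigr)^{2\kappa/(p-3)}.
$$
\end{theorem}

{\bf Remarks.} The exponent $r$ in \eqref{onenorm} runs over the interval $(3/2,2)$. For $-\Delta+V$, a bound of the form \eqref{onenorm} is contained in the results of Frank and Sabin \cite{FS}. The estimates of the number of eigenvalues, which make up the other part of \cite{KS}, are not considered here.

\medskip

Let us compare the two approaches. In \cite{KS}, as in \cite{DHK} and \cite{FS}, eigenvalues are treated as zeros of a regularized determinant. The proof of \eqref{KSbound} given there rests on a Jensen-type inequality for these zeros, on an integral bound for Schatten norms of the Birman--Schwinger operator obtained by two complex interpolations, and on a high energy estimate of the Stark resolvent. We use none of these. Instead, we restrict $H$ to a finite-dimensional invariant subspace and choose an inner product in which the imaginary part of this restriction becomes $\frac12E^*E$, where $E$ is multiplication by $|V|^{1/2}$. Duhamel's formula is then a linear equation for $E$, and one can estimate the Hilbert--Schmidt norm of $E$ directly from this equation. The only information about the Stark operator needed for that is the modulus of the kernel of $e^{-itH_0}$.

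The separate ingredients have a history. Finite-dimensional invariant subspaces were applied to eigenvalue sums, with the usual inner product, in \cite{FLLS} and \cite{H}. Our inner product is the observability Gramian of control theory, and the identity \eqref{lyap} below is its Lyapunov equation \cite{ZDG}; identities of this form also underlie Liv\v{s}ic's theory \cite{L}. A relation between quadratic costs and Jensen-type integrals is known to control theorists as well \cite{SBKM}. The splitting in Lemma~\ref{split} is Cwikel's idea \cite{Cw}, in the form given to it by Hundertmark, Kunstmann, Ried and Vugalter \cite{HKRV}, who also use the function $\min(s,1/s)$. What we add is Proposition~\ref{key}, which combines the Gramian with Duhamel's formula and takes the place of the determinant.

Sections 2 and 3 contain one auxiliary estimate each. Theorems~\ref{main} and \ref{single} are derived from them in Section~4. The proof of Theorem~\ref{moments} occupies Section~5.

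\medskip

{\bf Notations.} We put $\C_+=\{\lambda:\Im\lambda>0\}$ and $a_+=\max(a,0)$. The operator norm, the trace norm and the Hilbert--Schmidt norm are written as $\|\cdot\|$, $\|\cdot\|_{\gS_1}$ and $\|\cdot\|_{\gS_2}$. For functions, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R^3)$, and inner products are linear in the first argument. The letter $C$ stands for constants independent of $V$.

\section{Preliminaries}

We factorize the potential as $V=W\omega W$, where $W=|V|^{1/2}$ and $|\omega|=1$, and set
$$
K(t)=We^{-itH_0}W,\qquad t\ge0.
$$
The next statement connects these operators with the eigenvalues of $H$. For Theorems~\ref{main} and \ref{single}, only the case $\gamma=0$ is needed.

\begin{proposition}\label{key}
Let $V$ be bounded and let $\gamma\ge0$. Let $M$ be a subspace of the domain of $H$ such that $HM\subset M$ and $0<N=\dim M<\infty$. Assume that the eigenvalues $\lambda_1,\dots,\lambda_N$ of $H|_M$ satisfy $\Im\lambda_j>\gamma$, and put
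$$
\sigma=2\sum_{j=1}^N(\Im\lambda_j-\gamma).
$$
Then there is a continuous family of finite rank operators $Z(t)$, $t\ge0$, in $L^2(\R^3)$ such that
\begin{equation}\label{Z12}
\|Z(t)\|_{\gS_1}\le1,\qquad \int_0^\infty\|Z(t)\|_{\gS_2}^2\,dt=\frac1\sigma,
\end{equation}
and
\begin{equation}\label{Z3}
\int_0^\infty e^{-\gamma t}\Tr\bigl(K(t)Z(t)\bigr)\,dt=i.
\end{equation}
\end{proposition}

\begin{proof}
Put $A=(H-i\gamma)|_M$ and $S(t)=e^{itA}$. The eigenvalues of $A$ lie in $\C_+$, so $S(t)$ decays exponentially as $t\to+\infty$. For $u\in M$, the derivative of $e^{-\gamma t}e^{-itH_0}S(t)u$ equals $ie^{-\gamma t}e^{-itH_0}VS(t)u$. Integrating it, we get Duhamel's formula
\begin{equation}\label{duhamel}
u=-i\int_0^\infty e^{-\gamma t}e^{-itH_0}VS(t)u\,dt.
\end{equation}
Define $E:M\to L^2(\R^3)$ by $Eu=Wu$, and let
\begin{equation}\label{gram}
[u,v]=\int_0^\infty\bigl(ES(t)u,ES(t)v\bigr)\,dt,\qquad u,v\in M.
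\end{equation}
If $[u,u]=0$, then $VS(t)u=0$ for all $t\ge0$, and $u=0$ by \eqref{duhamel}. Thus \eqref{gram} is an inner product. From now on $M$ carries this inner product, and all norms and adjoints are understood accordingly.

We have
$$
[S(t)u,S(t)u]=\int_t^\infty\|ES(s)u\|^2ds.
$$
Therefore $\|S(t)\|\le1$ for $t\ge0$, and differentiation at $t=0$ gives
\begin{equation}\label{lyap}
2\Im[Au,u]=\|Eu\|^2.
\end{equation}
Sum \eqref{lyap} over an orthonormal basis of $M$. Since the trace of $A$ is the sum of its eigenvalues,
\begin{equation}\label{HS}
\|E\|_{\gS_2}^2=2\Im\Tr A=\sigma.
\end{equation}

Now set
$$
Z(t)=\sigma^{-1}\omega ES(t)E^*.
$$
Then $\|Z(t)\|_{\gS_1}\le\sigma^{-1}\|E\|_{\gS_2}\|S(t)\|\,\|E^*\|_{\gS_2}\le1$. By \eqref{gram},
$$
\int_0^\infty\|Z(t)\varphi\|^2dt=\sigma^{-2}[E^*\varphi,E^*\varphi],\qquad\varphi\in L^2(\R^3).
$$
Summing over an orthonormal basis of $L^2(\R^3)$ and using \eqref{HS}, we obtain the second relation in \eqref{Z12}. Finally, \eqref{duhamel} multiplied by $W$ reads
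$$
E=-i\int_0^\infty e^{-\gamma t}K(t)\,\omega ES(t)\,dt.
$$
Multiply this by $\sigma^{-1}E^*$ on the right and take the trace. By \eqref{HS}, the left side becomes $1$, which proves \eqref{Z3}.
\end{proof}

\section{Estimates of the operator $K(t)$}

According to Avron and Herbst \cite{AH},
$$
e^{-itH_0}=e^{-it^3/3}\,e^{-itx_1}\,e^{it\Delta}\,e^{t^2\partial/\partial x_1}.
$$
The last factor is a translation, and $e^{it\Delta}$ has the kernel $(4\pi it)^{-3/2}e^{i|x-y|^2/4t}$. Hence $e^{-itH_0}$ acts on $L^1\cap L^2$ as an integral operator whose kernel $U_t(x,y)$ satisfies
\begin{equation}\label{disp}
|U_t(x,y)|=(4\pi t)^{-3/2},\qquad t>0.
\end{equation}

\begin{lemma}\label{split}
Let $q>2$ and $V\in L^\infty\cap L^{q/2}$. For any $t>0$ and $h>0$, one can write $K(t)=K_1+K_2$, where
$$
\|K_1\|\le h,\qquad \|K_2\|_{\gS_2}\le h^{1-q/2}(4\pi t)^{-3/2}\|V\|_{L^{q/2}}^{q/2}.
$$
\end{lemma}

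\begin{proof}
The probability measure $d\mu(\tau)=\pi^{-1}(1+\tau^2)^{-1}d\tau$ on $\R$ has the Fourier transform $\int e^{ia\tau}d\mu(\tau)=e^{-|a|}$. Taking $a=\ln(s/h)$, we find that
\begin{equation}\label{cauchy}
\int_\R h^{1-i\tau}s^{i\tau}\,d\mu(\tau)=\min(s,h^2/s),\qquad s>0.
\end{equation}
With the convention $0^{i\tau}=0$, define the strong integral
$$
K_1=\int_\R h^{1-i\tau}\,W^{i\tau}e^{-itH_0}W^{i\tau}\,d\mu(\tau).
$$
Clearly, $\|K_1\|\le h$. Put $s=W(x)W(y)$. On $L^1\cap L^2$, the operator $K(t)$ has the kernel $s\,U_t(x,y)$. By \eqref{cauchy} and Fubini's theorem, $K_1$ has the kernel $\min(s,h^2/s)\,U_t(x,y)$, understood as $0$ where $s=0$. So the kernel of $K_2=K(t)-K_1$ vanishes where $s\le h$, and where $s>h$ its modulus is at most
$$
(4\pi t)^{-3/2}s\le(4\pi t)^{-3/2}h^{1-q/2}s^{q/2}.
$$
The norm of $s^{q/2}=W(x)^{q/2}W(y)^{q/2}$ in $L^2(\R^6)$ equals $\int|V|^{q/2}dx$, and the lemma follows.
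\end{proof}

\begin{corollary}\label{trace}
Let $q>2$ and $V\in L^\infty\cap L^{q/2}$. If $t>0$ and $\|Z\|_{\gS_1}\le1$, then
$$
\bigl|\Tr\bigl(K(t)Z\bigr)\bigr|\le2(4\pi t)^{-3/q}\|V\|_{L^{q/2}}\|Z\|_{\gS_2}^{2/q}.
$$
\end{corollary}

\begin{proof}
We may assume that $b=(4\pi t)^{-3/2}\|V\|_{L^{q/2}}^{q/2}\|Z\|_{\gS_2}$ is positive. By Lemma~\ref{split},
$$
\bigl|\Tr\bigl(K(t)Z\bigr)\bigr|\le\|K_1\|\,\|Z\|_{\gS_1}+\|K_2\|_{\gS_2}\|Z\|_{\gS_2}\le h+h^{1-q/2}b.
$$
Choose $h=b^{2/q}$.
\end{proof}

{\bf Remarks.} 1) Corollary~\ref{trace} is not new in itself: it also follows from the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{S}. We have proved it directly to keep the argument elementary.

2) For completeness, we explain why the non-real spectrum is discrete under \eqref{dV}. Letting $h\to0$ in Lemma~\ref{split}, we see that $K(t)$ is compact for $t>0$. Put $R=(H_0-i)^{-1}$. Then $WRW=i\int_0^\infty e^{-t}K(t)\,dt$ is compact, and so is its imaginary part $(WR)(WR)^*$. Thus $V$ is $H_0$-compact. Since $H-\lambda$ is invertible for $|\Im\lambda|>\|V\|_{L^\infty}$, the claim follows from the analytic Fredholm theorem.

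\section{Proof of Theorems \ref{main} and \ref{single}}

\begin{proof}[Proof of Theorem~\ref{single}]
Put $q=2r=3p/(p-1)$, so that
$$
3<q<4,\qquad 1-\frac3q=\frac1p,\qquad\frac{q-1}{4-q}=\frac{2p+1}{p-4}>1.
$$
Take finitely many eigenvalues of $H$ in $\C_+$, and let $M$ be the sum of their root subspaces. Apply Proposition~\ref{key} with $\gamma=0$ and write $z(t)=\|Z(t)\|_{\gS_2}$. According to \eqref{Z12}, $z\le1$ and $\int_0^\infty z^2dt=1/\sigma$. Since $2(4\pi)^{-3/q}<1$, it follows from \eqref{Z3} and Corollary~\ref{trace} that
\begin{equation}\label{one}
1\le\|V\|_{L^r}\int_0^\infty t^{-3/q}z(t)^{2/q}\,dt.
\end{equation}
Split the integral at $t=1/\sigma$. For small $t$ we use $z\le1$:
$$
\int_0^{1/\sigma}t^{-3/q}z^{2/q}\,dt\le p\,\sigma^{-1/p}.
$$
For large $t$ we use H\"older's inequality:
\begin{align*}
\int_{1/\sigma}^\infty t^{-3/q}z^{2/q}\,dt
&\le\Bigl(\int_{1/\sigma}^\infty t^{-3/(q-1)}dt\Bigr)^{1-1/q}\sigma^{-1/q}\\
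&=\Bigl(\frac{q-1}{4-q}\Bigr)^{1-1/q}\sigma^{-1/p}\le\frac{2p+1}{p-4}\,\sigma^{-1/p}.
\end{align*}
Since $p+\frac{2p+1}{p-4}=\frac{(p-1)^2}{p-4}$, inequality \eqref{one} gives $\sigma\le C_p\|V\|_{L^r}^p$. The finite set of eigenvalues was arbitrary, so
$$
\sum_{\lambda_j\in\C_+}\Im\lambda_j\le\tfrac12\,C_p\|V\|_{L^r}^p.
$$
Complex conjugation commutes with $H_0$ and maps the root subspace of $H_0+V$ at $\lambda$ onto that of $H_0+\overline V$ at $\overline\lambda$. Hence the same bound holds for the lower half-plane. Adding the two bounds, we obtain \eqref{onenorm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Being bounded, $V$ belongs to $L^{p/2}$ as well as to $L^{p/(p-2)}$. The exponent $r=3p/(2p-2)$ satisfies $\frac1r=\frac13\cdot\frac2p+\frac23\cdot\frac{p-2}p$. Therefore, by H\"older's inequality,
$$
\|V\|_{L^r}^p\le\|V\|_{L^{p/2}}^{p/3}\|V\|_{L^{p/(p-2)}}^{2p/3}\le\|V\|_{L^{p/2}}^p+\|V\|_{L^{p/(p-2)}}^p.
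$$
The last sum is the expression in square brackets in \eqref{KSbound}. Thus \eqref{KSbound} follows from \eqref{onenorm}, with the same constant.
\end{proof}

\section{Proof of Theorem \ref{moments}}

As above, it is enough to treat the eigenvalues in $\C_+$. Put $v=\|V\|_{L^{p/2}}$. Let $\gamma>0$, and let $M$ be the sum of the root subspaces of finitely many eigenvalues with $\Im\lambda_j>\gamma$, provided there are any. Proposition~\ref{key} and Corollary~\ref{trace} with $q=p$ give
\begin{equation}\label{two}
1\le2v\int_0^\infty e^{-\gamma t}t^{-3/p}z(t)^{2/p}\,dt,\qquad z(t)=\|Z(t)\|_{\gS_2}.
\end{equation}
We estimate this integral in two ways. First, $z\le1$ implies $1\le Cv\gamma^{3/p-1}$. Hence all eigenvalues satisfy $\Im\lambda_j\le\gamma_0$, where $\gamma_0=Cv^{p/(p-3)}$. Second, since $3/(p-1)<1$, H\"older's inequality and \eqref{Z12} turn \eqref{two} into
$$
1\le2v\Bigl(\int_0^\infty e^{-\gamma tp/(p-1)}t^{-3/(p-1)}dt\Bigr)^{1-1/p}\sigma^{-1/p}=Cv\gamma^{4/p-1}\sigma^{-1/p}.
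$$
Consequently,
$$
\sum_j(\Im\lambda_j-\gamma)_+\le Cv^p\gamma^{4-p},\qquad\gamma>0.
$$
We finish as in \cite{KS}, by integrating in $\gamma$:
\begin{align*}
\sum_j(\Im\lambda_j)_+^\kappa&=\kappa(\kappa-1)\int_0^{\gamma_0}\sum_j(\Im\lambda_j-\gamma)_+\,\gamma^{\kappa-2}d\gamma\\
&\le Cv^p\gamma_0^{\kappa+3-p}=Cv^{p\kappa/(p-3)}.
\end{align*}
The condition $p<\kappa+3$ was used for convergence at $\gamma=0$. Since $v^p=\bigl(\int|V|^{p/2}dx\bigr)^2$, this is the required estimate. \qed

\end{document}
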